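\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{times}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\fc}{\mathfrak c}
\newcommand{\So}{\mathring{\Sigma}}
\newcommand{\Glu}{\mathrm{Glu}}

\begin{document}

\begin{center}
{\LARGE\bf A Short Proof of the Exponential Decay of Gluing Maps\\[4pt]
for $J$-Holomorphic Curves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Li and Sheng that the gluing map varies
exponentially slowly with the gluing parameter. We reduce their construction to one
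fixed point equation on the nodal curve, and obtain a better rate in a stronger norm.
\end{abstract}

\section{Introduction and Preliminaries}

Near a nodal curve, a moduli space of $J$-holomorphic maps is parametrized by gluing.
To integrate over it one has to know how the glued map changes with the length of the
neck. Li and Sheng \cite[Theorem 1.1]{LS} proved that this change is exponentially
small. We give a short proof of their theorem, for the same gluing map and under the
same hypotheses, without using any result of \cite{LS}. This section recalls their
construction and states the estimate.

\subsection{Maps from a surface with one node}

Let $(M,\omega)$ be a closed symplectic manifold of dimension $2m$ and $J$ a smooth
$\omega$-tame almost complex structure. Let $\nabla$ and $\exp$ be the Levi-Civita
connection and the exponential map of the symmetric part of $\omega(\cdot,J\cdot)$.
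Write $\Phi_p(\xi):T_pM\to T_{\exp_p\xi}M$ for parallel transport along the geodesic
with respect to the complex linear connection $\nabla-\frac12J(\nabla J)$.

Let $\Sigma$ be obtained from closed Riemann surfaces $\Sigma_1,\Sigma_2$ by
identifying points $q_i\in\Sigma_i$. The complex structure is fixed, and marked points
play no role. Put $\So_i=\Sigma_i\setminus\{q_i\}$ and $\So=\So_1\sqcup\So_2$.
Holomorphic coordinates $z_i$ centered at $q_i$ give cylindrical coordinates on the ends:
\[
z_1=e^{-2\pi(s_1+\sqrt{-1}t_1)/\lambda},\quad z_2=e^{2\pi(s_2+\sqrt{-1}t_2)/\lambda},
\qquad s_1\ge0,\quad s_2\le0,\quad t_i\in S^1=\R/\lambda\mathbb Z .
\]
We allow any $0<\lambda\le2\pi$, which covers both normalizations $\lambda=1$ and
$\lambda=2\pi$. Let $|s|$ be $|s_i|$ on the ends and $0$ elsewhere, and put
$\Sigma(R)=\{|s|\le R\}$.

Let $u=(u_1,u_2)$ be a pair of smooth maps $u_i:\Sigma_i\to M$ with
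$u_1(q_1)=u_2(q_2)$. Take normal coordinates centered at this point and put $J_0=J(0)$.
Fix $R_0$ and a metric on $\So$ such that, on $\{|s|\ge R_0\}$, the metric is
$ds^2+dt^2$ and $u$ takes values in a closed coordinate ball $O$. Along any map from a
cylinder to $O$ we regard vector fields as $\R^{2m}$-valued functions, and we identify a
$(0,1)$-form $\eta$ with the function $2\eta(\p_s)$. For $h_0\in\R^{2m}$ put
$\hat h_0=\varrho h_0$, where $\varrho$ is a fixed cutoff function that equals $1$ for
$|s|\ge R_0$ and is supported where $u$ lies in the chart.

Define
\[
\|h\|_{l,2,\gamma}^2=\int_{\So}e^{2\gamma|s|}\sum_{n\le l}|\nabla^nh|^2 .
\]
Let $W_u^{l,2,\gamma}$ and $L_u^{l,2,\gamma}$ be the spaces of vector fields and of
$(0,1)$-forms along $u$ for which this norm is finite. Let $\mathcal W_u^{l,2,\gamma}$
be the space of sums $h+\hat h_0$ with $h=(h_1,h_2)\in W_u^{l,2,\gamma}$, normed by
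$\|h\|_{l,2,\gamma}+|h_0|$.

As in \cite{LS}, fix an integer $k>2$ and a weight $0<\alpha<1$. A \emph{level} is a
pair $(l,\gamma)$ with $l\ge k$ an integer and $\alpha\le\gamma<1$. We call
$(k,\alpha)$ the \emph{base level}.

\subsection{Pregluing}

For large $r$ and $\tau\in S^1$, the closed surface $\Sigma_{(r)}$ is obtained from
$\Sigma(3r/2)$ by the identification
\[
s_1=s_2+2r,\qquad t_1=t_2+\tau .
\]
A subscript $r$ will stand for the pair $(r,\tau)$. Both coordinate systems extend over
the cylinder $0\le s_1\le2r$. Put $\sigma=\min(|s_1|,|s_2|)$ on this cylinder and
$\sigma=0$ elsewhere. The \emph{neck} is the set $\{\sigma\ge R_0\}$.

Fix a smooth nondecreasing function $\beta$ with $\beta=0$ on $(-\infty,0]$, $\beta=1$
on $[1,\infty)$ and $\beta(\frac12)^2=\frac12$, such that $\sqrt{1-\beta^2}$ is smooth.
The preglued map $u_r:\Sigma_{(r)}\to M$ equals $u$ on $\Sigma(R_0)$, and on the neck
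\begin{equation}\label{preglue}
u_r=\beta\big(3-\tfrac{4s_1}{r}\big)\,u_1(s_1,t_1)
   +\beta\big(\tfrac{4s_1}{r}-5\big)\,u_2(s_2,t_2).
\end{equation}
For $R=2$ and $R=r$ put
\[
\beta_{1;R}(s_1)=\beta\big(\tfrac12+\tfrac{r-s_1}{R}\big),\qquad
\beta_{2;R}(s_2)=\sqrt{1-\beta^2\big(\tfrac12-\tfrac{s_2+r}{R}\big)} .
\]
Thus $\beta_{i;R}$ is $1$ for $|s_i|\le r-R/2$ and $0$ for $|s_i|\ge r+R/2$. It extends
by constants to $\So_i$ and to $\Sigma_{(r)}$, and
$\beta_{1;R}^2+\beta_{2;R}^2=1$ on $\Sigma_{(r)}$.

A section $\eta$ along $u_r$ is cut into a section along $u$ by
\[
H_r\eta=(\beta_{1;2}\,\eta,\ \beta_{2;2}\,\eta).
\]
The space $L_r^{l,2,\gamma}$ of $(0,1)$-forms along $u_r$ has the norm
$\|H_r\eta\|_{l,2,\gamma}$. The space $W_r^{l,2,\gamma}$ of vector fields along $u_r$
has the norm $\|H_r(\xi-\hat\xi_0)\|_{l,2,\gamma}+|\xi_0|$, where $\xi_0$ is the mean
of $\xi$ over the circle $s_1=r$.

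\subsection{The regularized equation}

Let $K$ be a finite dimensional space of smooth $(0,1)$-forms supported in
$\Sigma(R_0)$, and let $\mathfrak i(\kappa,v)$ be the parallel transport of
$\kappa\in K$ to a nearby map $v$. We use only that $\mathfrak i(\kappa,v)$ is supported
in $\Sigma(R_0)$ and that its value at $z$ is a smooth function of $(\kappa,z,v(z))$.
Suppose that $(\kappa_o,u)$ is a perturbed $J$-holomorphic map:
\[
\bar\p_Ju+\mathfrak i(\kappa_o,u)=0 .
\]
Our assumption that $u_i$ is smooth on $\Sigma_i$ is no restriction. A solution of class
$\mathcal W^{k,2,\alpha}$ is smooth on $\So$ and has finite energy, and a finite energy
$J$-holomorphic map from a punctured disc to $M$ extends smoothly over the puncture
\cite[Theorem 4.1.2]{MS}.

At each level we have four Banach spaces
\[
X^{l,\gamma}=K\times\mathcal W_u^{l,2,\gamma},\qquad
Y^{l,\gamma}=L_u^{l-1,2,\gamma},\qquad
X_r^{l,\gamma}=K\times W_r^{l,2,\gamma},\qquad
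Y_r^{l,\gamma}=L_r^{l-1,2,\gamma}.
\]
We write $\|\cdot\|_{(l,\gamma)}$ for all four norms, and omit the level when it is
fixed. Near $0\in X_r$ define
\[
\F_r(\kappa,\xi)=\Phi_{u_r}(\xi)^{-1}\big(\bar\p_Jv+\mathfrak i(\kappa_o+\kappa,v)\big)
\in Y_r,\qquad v=\exp_{u_r}\xi .
\]
Define $\F$ in the same way with $u$ in place of $u_r$. Let $D_r:X_r\to Y_r$ and
$D:X\to Y$ be the linearizations at $0$. In \cite{LS} they are written
$D\mathcal S_{(\kappa_o,b_{(r)})}$ and $D\mathcal S_{(\kappa_o,b_o)}$.

\medskip\noindent
{\bf Assumption $(*)$.} The restriction $D:K\times W_u^{k,2,\alpha}\to
L_u^{k-1,2,\alpha}$ is surjective, and $Q$ is a bounded right inverse of it.

\medskip\noindent
The right inverse $Q$ is otherwise arbitrary. By $\ker D$ we mean the kernel in
$X^{k,\alpha}$.

\subsection{The gluing operators}\label{operators}

For $y=(\kappa,h+\hat h_0)\in X$ and $(\eta_1,\eta_2)\in Y$ put
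\begin{align*}
B_ry&=\big(\kappa,\ (\beta_{1;r}h_1,\ \beta_{2;r}h_2)+\hat h_0\big)\in X,\\
\Gamma_ry&=\big(\kappa,\ \beta_{1;r}h_1+\beta_{2;r}h_2+\hat h_0\big)\in X_r,\\
\Gamma_r(\eta_1,\eta_2)&=\beta_{1;r}\eta_1+\beta_{2;r}\eta_2\in Y_r .
\end{align*}
In this notation the operators of \cite{LS}, all taken at the base level, are
$Q_r'=\Gamma_rQH_r$ and
\begin{equation}\label{defs}
\begin{aligned}
Q_r&=\Gamma_rQH_r(D_rQ_r')^{-1},&\qquad I_rx&=\Gamma_rx-Q_rD_r\Gamma_rx,\\
Q_r^*&=B_rQH_r(D_rQ_r')^{-1},&\qquad I_r^*x&=B_rx-Q_r^*D_r\Gamma_rx,
\end{aligned}
\end{equation}
where $x\in\ker D$. Note that $I_rx\in\ker D_r$. For small $z\in\ker D_r$, the implicit
function $f_r(z)$ is the unique $f\in Y_r^{k,\alpha}$ such that
\begin{equation}\label{deff}
\F_r(z+Q_rf)=0,\qquad \|z+Q_rf\|_{(k,\alpha)}\le\delta,
\end{equation}
where $\delta>0$ is a small constant independent of $r$. The gluing map and its lift to
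the fixed surface $\So$ are
\[
\Glu_r(x)=I_rx+Q_rf_r(I_rx)\in X_r^{k,\alpha},\qquad
\Glu_r^*(x)=I_r^*x+Q_r^*f_r(I_rx)\in X^{k,\alpha}.
\]
Section \ref{gluing} includes a proof that they are well defined for small $x$ and
large $r$.

\subsection{Main result}

\begin{theorem}\label{main}
Assume $(*)$, and let $l\ge k$ and $\alpha<\gamma<1$. There are positive constants
$\mathsf C,\mathsf d,r_0$ with the following property. For every $x\in\ker D$ with
$\|x\|_{(k,\alpha)}\le\mathsf d$, the map $(r,\tau)\mapsto\Glu_r^*(x)$ is defined for
$r>r_0$, takes values in $X^{l,\alpha}$, and has partial derivatives in this space.
They lie in $K\times W_u^{l,2,\alpha}$ and satisfy
\[
\big\|\p_r\Glu_r^*(x)\big\|_{(l,\alpha)}+\big\|\p_\tau\Glu_r^*(x)\big\|_{(l,\alpha)}
\le\mathsf C\,e^{-(\gamma-\alpha)r/2}.
\]
\end{theorem}

This contains Theorem 1.1 and Corollary 1.2 of \cite{LS}, which are the two parts of
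the next statement. No relation between $\alpha$ and $\fc$ is needed. As there, we put
$\|(\kappa,h)\|_{n,2,\alpha}=|\kappa|+\|h_1\|_{n,2,\alpha}+\|h_2\|_{n,2,\alpha}$.

\begin{corollary}\label{cor}
Assume $(*)$, and let $\fc\in(0,1)$ and $n\in\mathbb N$. There are
$\mathsf C,\mathsf d>0$ such that, for all large $r$ and all $x\in\ker D$ with
$\|x\|_{(k,\alpha)}\le\mathsf d$,
\begin{align*}
\big\|\p_r\big(I_r^*x+Q_r^*f_r(I_rx)\big)\big\|_{k-1,2,\alpha}
&\le\mathsf C\,e^{-(\fc-5\alpha)r/4}(\mathsf d+1),\\
\big\|\p_r\big(I_rx+Q_rf_r(I_rx)\big)\big\|_{C^n(\Sigma(R_0))}
&\le\mathsf C\,e^{-(\fc-5\alpha)r/4}(\mathsf d+1).
\end{align*}
\end{corollary}

The proof rests on one identity (Proposition \ref{fixed}): $\Glu_r^*(x)=B_ry_r$, where
$y_r$ solves an equation
\[
y=x-Q\N_r(y)
\]
on $\So$. The operator $Q$ does not depend on $r$, and $\N_r$ is an explicit expression
that depends on $r$ only where $|s|\ge r/2$. We solve the equation with the large weight
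$\gamma$ and differentiate it with the small weight $\alpha$. The ratio of the two
weights at $|s|=r/2$ is the bound in the theorem. So none of $(D_rQ_r')^{-1}$, $I_r$ and
$f_r$ has to be differentiated, which is the main work in \cite{LS}. We also need no
energy decay estimate for the glued curves, and no proof that $I_r$ is an isomorphism.

The ideas that we combine are known. Writing a gluing equation as a system on the
unglued pieces is a device from gauge theory, used for holomorphic curves by Hutchings
and Taubes \cite[\S5]{HT}. Trading derivatives and exponential weight for regularity in
the gluing parameter is the principle of the sc-calculus of Hofer, Wysocki and Zehnder
\cite{HWZ1,HWZ2}, which is the work closest to ours in method. Contractions on a scale
of exponentially weighted spaces appear already in \cite{VG}. What we add is the
reduction above, through which these ideas apply directly to the map of \cite{LS},
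without splicings or filled sections.

For other gluing constructions, Fukaya, Oh, Ohta and Ono \cite{FOOO} prove decay of the
derivatives of all orders by estimating every step of an alternating iteration. Parker
\cite{P} proves regularity of all orders in the setting of exploded manifolds, and
Castellano \cite{C} proves a $C^1$ gluing theorem in genus zero. Like the main theorem
of \cite{LS}, this paper concerns first derivatives and one node.

\section{Some basic estimates}

From now on $C$ denotes constants that are independent of $(r,\tau)$ and of the sections
being estimated. They, and the meaning of ``large $r$'', may depend on the level. We say
that a function is $O(e^{-|s|})$, or $O(e^{-\sigma})$, if it and each of its derivatives
in $(s,t)$ obey such a bound. A \emph{band} is a cylinder $[a,b]\times S^1$ with
$1\le b-a\le2$.

Besides interior elliptic regularity, we use two standard facts about a compact surface,
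possibly with boundary. The inclusion $W^{n+2,2}\subset C^n$ is compact. For $n\ge2$,
the space $W^{n,2}$ is a Banach algebra, on which composition with a smooth function is
a smooth map that takes bounded sets to bounded sets. The constants involved are uniform
over all bands.

\subsection{The equation on a cylinder}

Let $p$ map a cylinder to $O$, let $\xi$ be a small vector field along $p$, and put
$w=(p,\xi)$ and $v=\exp_p\xi$. By the chain rule,
\begin{equation}\label{A}
\Phi_p(\xi)^{-1}\big(\p_sv+J(v)\p_tv\big)=A_1(w)\p_sw+A_2(w)\p_tw=:A(w)\,dw ,
\end{equation}
where $A$ is a fixed smooth matrix function near $O\times\{0\}$. With $p=u_r$ this is
$\F_r$ on the neck, and with $p=u$ it is $\F$ on $\{|s|\ge R_0\}$. The linearization of
\eqref{A} at $\xi=0$ is $\bar\p_0+E_p$, where
\[
\bar\p_0=\p_s+J_0\p_t,\qquad
E_p\xi=(J(p)-J_0)\p_t\xi+\big(\p_\xi A(p,0)\xi\big)(dp,0).
\]
Since $u_i$ is smooth in $z_i$ and vanishes at $z_i=0$, it is $O(e^{-|s_i|})$. Together
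with \eqref{preglue} this gives
\begin{equation}\label{decay}
\begin{aligned}
&u_i\text{ and the coefficients of }E_{u_i}\text{ are }O(e^{-|s_i|}),\\
&u_r\text{ and the coefficients of }E_{u_r}\text{ are }O(e^{-\sigma}).
\end{aligned}
\end{equation}
In particular $D:X\to Y$ is bounded at every level, and on the cylinders we may compute
Sobolev norms with ordinary derivatives.

\subsection{The right inverse at higher levels}

The next lemma is an elementary case of the weighted elliptic theory of \cite{LM}.

\begin{lemma}\label{reg}
For every level $(l,\gamma)$, the operator $Q$ restricts to a bounded operator
$Y^{l,\gamma}\to X^{l,\gamma}$, and $\|x\|_{(l,\gamma)}\le C\|x\|_{(k,\alpha)}$ for all
$x\in\ker D$.
\end{lemma}

\begin{proof}
By the closed graph theorem it suffices to show that, if
$y=(\kappa,h+\hat h_0)\in X^{k,\alpha}$ and $Dy\in Y^{l,\gamma}$, then
$y\in X^{l,\gamma}$. Interior regularity gives $h\in W^{l,2}_{\rm loc}$. The two ends
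are alike, so consider $s=s_1>R_0$, and identify $(\R^{2m},J_0)$ with $\mathbb C^m$.

Put $g=\bar\p_0h=Dy-E_{u_1}(h+h_0)$, and extend $g$ by zero to $\R\times S^1$. By
\eqref{decay}, $e^{\gamma s}g\in L^2$. The operator $\bar\p_0-\gamma$ is the Fourier
multiplier $\sqrt{-1}\,a-b-\gamma$, where $a\in\R$ and
$b\in\frac{2\pi}{\lambda}\mathbb Z$, and this has modulus at least
$\min(\gamma,1-\gamma)$. So there is $\psi\in L^2$ with
$(\bar\p_0-\gamma)\psi=e^{\gamma s}g$. Then $h-e^{-\gamma s}\psi$ is holomorphic and
square integrable on the end. Its Laurent series therefore contains only terms
$e^{-b(s+\sqrt{-1}t)}$ with $b\ge2\pi/\lambda\ge1$. Hence $e^{\gamma s}h\in L^2$.

On $Z_n=[n,n+1]\times S^1\subset Z_n'=[n-1,n+2]\times S^1$ we have the interior estimate
\[
\|h\|_{W^{l,2}(Z_n)}\le
C\big(\|Dy-E_{u_1}h_0\|_{W^{l-1,2}(Z_n')}+\|h\|_{L^2(Z_n')}\big),
\]
with $C$ independent of $n>R_0+1$ by \eqref{decay}. Multiplying by $e^{\gamma n}$,
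squaring and summing gives $h\in W_u^{l,2,\gamma}$.
\end{proof}

\subsection{Norms on the glued surface}

Fix a level $(l,\gamma)$, and let $|\cdot|_n$ be the $W^{n,2}$ norm on $\Sigma_{(r)}$
with weight $e^{\gamma\sigma}$.

\begin{lemma}\label{norms}
Uniformly in $r$, the norm of $\eta\in Y_r$ is equivalent to $|\eta|_{l-1}$, and the
norm of $\xi\in W_r^{l,2,\gamma}$ is equivalent to
$\inf\{|g|_l+|c|:\ \xi=g+\hat c\}$. In particular, up to a constant factor, the norm of
$\xi$ bounds the $W^{l,2}$ norm of $\xi$ on $\Sigma(R_0)$ and on every band of the neck,
and it bounds $|d\xi|_{l-1}$ on the neck.
\end{lemma}

\begin{proof}
We have $\beta_{1;2}^2+\beta_{2;2}^2=1$, and $\sigma\le|s_i|\le\sigma+2$ on the support
of $\beta_{i;2}$. So $\|H_rg\|_{n,2,\gamma}$ is uniformly equivalent to $|g|_n$. This
proves the first claim, and shows that the norm of $\xi$ is equivalent to
$|\xi-\hat\xi_0|_l+|\xi_0|$, which is at least the infimum. Conversely, let
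$\xi=g+\hat c$, and let $g_0$ be the mean of $g$ over $s_1=r$. Then $\xi_0=c+g_0$ and
$\xi-\hat\xi_0=g-\hat g_0$. The Sobolev inequality on a band around $s_1=r$ gives
$|g_0|+|\hat g_0|_l\le Ce^{\gamma r}|g_0|\le C|g|_l$.
\end{proof}

\section{Gluing estimates}\label{gluing}

\subsection{Estimates for a fixed gluing parameter}

The composition $\Gamma_rH_r:Y_r\to Y_r$ is multiplication by the function
\[
\mu_r=\beta_{1;r}\beta_{1;2}+\beta_{2;r}\beta_{2;2}.
\]
Both factors of the $i$-th term are at least $1/\sqrt2$ where $|s_i|\le r$. Hence
$\mu_r\ge\frac12$. The following are the usual estimates of gluing theory (compare
\cite[Chapter 10]{MS}). What matters for us is that they hold at every level.

\begin{lemma}\label{basic}
At every level there are $C,\varepsilon_0>0$ such that, for large $r$:
\begin{itemize}
\item[(a)] $B_r$, $\Gamma_r$, $H_r$ and multiplication by $\mu_r^{-1}$ on $Y_r$ have
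norm at most $C$;
\item[(b)] $\|\F_r(0)\|\le C/r$ and $\|D_r\Gamma_r-\Gamma_rD\|\le C/r$;
\item[(c)] $\F_r$ is smooth on the $\varepsilon_0$-ball of $X_r$, and
$\|d^2\F_r\|\le C$ there.
\end{itemize}
\end{lemma}

\begin{proof}
(a) All derivatives of the cutoff functions and of $\mu_r^{-1}$ are bounded uniformly in
$r$, and $\sigma\le|s_i|$. Now apply Lemma \ref{norms}.

(b) Let $y=(\kappa,h+\hat h_0)$. Both $\F_r(0)$ and $D_r\Gamma_ry-\Gamma_rDy$ vanish
where $\sigma\le r/2$. By \eqref{A} and \eqref{decay}, $\F_r(0)$ is $O(e^{-\sigma})$, so
its norm is at most $Ce^{-(1-\gamma)r/2}\le C/r$. Where $\sigma\ge r/2$,
\[
D_r\Gamma_ry-\Gamma_rDy=\sum_i\beta_{i;r}'h_i
+E_{u_r}\Big(h_0+\sum_i\beta_{i;r}h_i\Big)-\sum_i\beta_{i;r}E_{u_i}(h_0+h_i).
\]
The function $\beta_{i;r}'$ and its derivatives are bounded by $C/r$, so the first sum
has norm at most $C\|y\|/r$. In the other terms, first order operators with coefficients
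$O(e^{-\sigma})$ act on functions whose $W^{l,2}$ norm on every band is at most
$C\|y\|$. These terms have norm at most $Ce^{-(1-\gamma)r/2}\|y\|$.

(c) Over $\Sigma(R_0)$, $\F_r$ is a smooth map from a neighborhood of $0$ in
$K\times W^{l,2}$ to $W^{l-1,2}$ that does not depend on $r$. So its second derivative
is bounded near $0$. Over the neck, \eqref{A} shows that the second derivative at
$w=(u_r,\xi)$ in the directions $w_1=(0,\xi_1)$ and $w_2=(0,\xi_2)$ is
\[
A''(w)(w_1,w_2)\,dw+\big(A'(w)w_1\big)\,dw_2+\big(A'(w)w_2\big)\,dw_1 .
\]
If $\varepsilon_0$ is small, Lemma \ref{norms} shows that $w$ takes values in a fixed
compact subset of the domain of $A$. It also shows that, in the algebra $W^{l-1,2}$ of
any band, $A'(w)$ and $A''(w)$ are bounded by $C$, and $w_j$ by $C\|\xi_j\|$. The last
factor of each term carries the weight: $|dw_j|_{l-1}\le C\|\xi_j\|$ and
$|dw|_{l-1}\le C$, by Lemma \ref{norms}, \eqref{decay} and $\gamma<1$. Summing over the
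bands gives the bound $C\|\xi_1\|\,\|\xi_2\|$.
\end{proof}

At the base level, Lemma \ref{basic} justifies the definitions of \S\ref{operators}.
Since $DQ=1$,
\[
\|D_rQ_r'-\mu_r\|=\|(D_r\Gamma_r-\Gamma_rD)QH_r\|\le C/r .
\]
So for large $r$ the operator $D_rQ_r'$ is invertible, $D_rQ_r=1$ and $\|Q_r\|\le C$.
If $f$ and $f'$ both satisfy \eqref{deff}, then (c) and the mean value inequality give
\[
\|f-f'\|=\|D_rQ_r(f-f')-\F_r(z+Q_rf)+\F_r(z+Q_rf')\|\le C\delta\|f-f'\| .
\]
Hence, for small $\delta$, \eqref{deff} has at most one solution. We now construct this
solution for $z=I_rx$.

\subsection{The gluing map as a fixed point}

For small $y\in X$ define
\begin{equation}\label{N}
\N_r(y)=H_r\,\mu_r^{-1}\big(\F_r(\Gamma_ry)-\Gamma_rDy\big)\in Y .
\end{equation}

\begin{proposition}\label{fixed}
For every level $(l,\gamma)$ there is a closed ball
$U^{l,\gamma}\subset X^{l,\gamma}$ about $0$ such that the following hold for large $r$.
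\begin{itemize}
\item[(a)] $\N_r:U^{l,\gamma}\to Y^{l,\gamma}$ is smooth, and for $y\in U^{l,\gamma}$
the operator $Q\,d\N_r(y)$ has norm at most $\frac12$ on $X^{l,\gamma}$.
\item[(b)] If $\mathsf d$ is small, $x\in\ker D$ and $\|x\|_{(k,\alpha)}\le\mathsf d$,
then the equation
\begin{equation}\label{fp}
y=x-Q\N_r(y)
\end{equation}
has a unique solution $y_r\in U^{l,\gamma}$, and
$\|y_r\|_{(l,\gamma)}\le C(\mathsf d+1/r)$.
\item[(c)] For such $x$ we have $\Glu_r(x)=\Gamma_ry_r$ and $\Glu_r^*(x)=B_ry_r$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) We have
\[
d\N_r(y)=H_r\,\mu_r^{-1}\Big(\big(d\F_r(\Gamma_ry)-D_r\big)\Gamma_r
+\big(D_r\Gamma_r-\Gamma_rD\big)\Big).
\]
By Lemmas \ref{reg} and \ref{basic}, $\|Q\,d\N_r(y)\|\le C(\|y\|+1/r)$. This is at most
$\frac12$ on a small ball when $r$ is large.

(b) By the same lemmas, $\|x-Q\N_r(0)\|\le C(\mathsf d+1/r)$. For small $\mathsf d$ and
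large $r$ this is at most half the radius of $U^{l,\gamma}$. Then the right side of
\eqref{fp} is a contraction of $U^{l,\gamma}$ into itself, and its fixed point has norm
at most $2\|x-Q\N_r(0)\|$.

(c) Put $\eta=\mu_r^{-1}\big(\Gamma_rDy_r-\F_r(\Gamma_ry_r)\big)$, so that \eqref{fp}
reads $y_r=x+QH_r\eta$. Then $Dy_r=H_r\eta$, and hence $\Gamma_rDy_r=\mu_r\eta$. By the
definition of $\eta$ this means that
\[
\F_r(\Gamma_ry_r)=0 .
\]
Now put $f=D_r\Gamma_rx+D_rQ_r'\eta$. The definitions \eqref{defs} give
\[
I_rx+Q_rf=\Gamma_r(x+QH_r\eta)=\Gamma_ry_r,\qquad
I_r^*x+Q_r^*f=B_r(x+QH_r\eta)=B_ry_r .
\]
For small $\mathsf d$ and large $r$ we have
$\|\Gamma_ry_r\|_{(k,\alpha)}\le C(\mathsf d+1/r)\le\delta$. So $f$ solves \eqref{deff}
with $z=I_rx$, that is, $f=f_r(I_rx)$.
\end{proof}

\section{Estimates of the derivatives in the gluing parameters}

Fix $l\ge k$ and $\alpha<\gamma<1$. Let $\dot\N_r(y)$ denote the partial derivative of
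$\N_r(y)$ in $r$, or in $\tau$, with $y$ held fixed.

\begin{lemma}\label{dN}
For $y\in U^{l+3,\gamma}$ and large $r$, the derivative $\dot\N_r(y)$ exists in
$Y^{l,\alpha}$, and
\[
\|\dot\N_r(y)\|_{(l,\alpha)}\le Ce^{-(\gamma-\alpha)r/2}.
\]
It is a continuous function of $(r,\tau,y)$ when $U^{l+3,\gamma}$ is given the topology
of $X^{l,\alpha}$.
\end{lemma}

\begin{proof}
Write $y=(\kappa,h+\hat h_0)$ and $Dy=(\eta_1,\eta_2)$. By the Sobolev inequality on
bands, the derivatives of $h_i$ of order at most $l+1$, and those of $\eta_i$ of order
at most $l$, are continuous and bounded by $Ce^{-\gamma|s_i|}$.

We work on $\So_1$ and write $(s,t)=(s_1,t_1)$; the argument on $\So_2$ is the same.
Where $|s|\le r/2$ we have $\N_r(y)=\F(y)-Dy$, which does not involve $(r,\tau)$. Where
$s\ge r+1$ we have $\N_r(y)=0$. For $R_0<s<r+2$, \eqref{A} and \eqref{N} give
\begin{equation}\label{explicit}
\N_r(y)=\frac{\beta_{1;2}}{\mu_r}\Big(A(w)\,dw-\sum_i\beta_{i;r}\eta_i\Big),\qquad
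w=\Big(u_r,\ h_0+\sum_i\beta_{i;r}h_i\Big).
\end{equation}
Here $u_r$ is given by \eqref{preglue}, and functions on $\So_2$ are evaluated at
$(s_2,t_2)=(s-2r,t-\tau)$, where $|s_2|>s-4$.

Regard \eqref{explicit} as a function of the four variables $(r,\tau,s,t)$. Since $s/r$
is bounded, all derivatives of the cutoff functions and of $\mu_r^{-1}$ in these
variables are bounded. Using \eqref{decay}, we see that $w-(0,h_0)$ is of class
$C^{l+1}$, and that its derivatives of order at most $l+1$ are bounded by
$Ce^{-\gamma s}$. Hence \eqref{explicit} is of class $C^l$, and its derivatives of order
at most $l$ are bounded by $Ce^{-\gamma s}$.

It follows that the difference quotients of $\N_r(y)$ in $r$ or $\tau$ converge in
$C^{l-1}$. They are supported in a fixed compact set, so they converge in
$Y^{l,\alpha}$. The limit is supported in $r/2\le s\le r+1$, and therefore
\[
\|\dot\N_r(y)\|_{(l,\alpha)}^2\le C\int_{r/2}^\infty e^{2\alpha s}e^{-2\gamma s}\,ds
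\le Ce^{-(\gamma-\alpha)r}.
\]
Finally, a sequence in $U^{l+3,\gamma}$ that converges in $X^{l,\alpha}$ converges in
$C^{l+1}$ on compact sets, because the inclusion $W^{l+3,2}\subset C^{l+1}$ is compact.
By \eqref{explicit}, $\dot\N_r(y)$ is thus continuous in $(r,\tau,y)$ with values in
$C^{l-1}$. For bounded $r$ its support stays in a compact set, so it is continuous with
values in $Y^{l,\alpha}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $y_r=(\kappa,h+\hat h_0)$ be the solution given by Proposition \ref{fixed} at the
level $(l+3,\gamma)$. Since $\|y_r\|_{(l+3,\gamma)}\le C(\mathsf d+1/r)$, we can choose
$\mathsf d$ and $r_0$ so that $y_r\in U^{l+3,\gamma}\cap U^{l,\alpha}$ for all $r>r_0$.
We differentiate $y_r$ at the level $(l,\alpha)$ by the usual difference quotient
argument (compare \cite[\S2.2]{HWZ1}). Unlabelled norms and all limits below are taken
at that level.

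Subtracting the equations \eqref{fp} for $r'$ and $r$ gives
\begin{equation}\label{quotient}
(1+T_{r'})\,\frac{y_{r'}-y_r}{r'-r}
=-\frac1{r'-r}\int_r^{r'}Q\dot\N_\rho(y_{r'})\,d\rho,\qquad
T_{r'}=\int_0^1Q\,d\N_r\big(y_r+\theta(y_{r'}-y_r)\big)\,d\theta .
\end{equation}
By Proposition \ref{fixed}(a), $\|T_{r'}\|\le\frac12$. By Lemma \ref{dN}, the right side
of the first equation is bounded. Hence $y_{r'}\to y_r$ as $r'\to r$. Then
$T_{r'}\to Q\,d\N_r(y_r)$ in operator norm, because $\N_r$ is smooth for fixed $r$. By
the continuity in Lemma \ref{dN}, the right side tends to $-Q\dot\N_r(y_r)$. Therefore
$\p_ry_r$ exists, and
\begin{equation}\label{dy}
\p_ry_r=-\big(1+Q\,d\N_r(y_r)\big)^{-1}Q\dot\N_r(y_r),\qquad
\|\p_ry_r\|\le Ce^{-(\gamma-\alpha)r/2}.
\end{equation}
Since $Q$ takes values in $K\times W_u^{k,2,\alpha}$, the constant $h_0$ is the same for
$y_r$ as for $x$. So $\p_ry_r\in K\times W_u^{l,2,\alpha}$.

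The functions $\beta_{i;r}$ are smooth in $(r,s_i)$, and $\p_r\beta_{i;r}$ is supported
in $r/2\le|s_i|\le3r/2$ and has uniformly bounded derivatives. So $B_r$ is
differentiable in operator norm, and Proposition \ref{fixed}(c) gives
\[
\p_r\Glu_r^*(x)=B_r\,\p_ry_r
+\Big(0,\ \big((\p_r\beta_{1;r})h_1,\ (\p_r\beta_{2;r})h_2\big)\Big).
\]
The first term is estimated by \eqref{dy}. The second is supported in $|s|\ge r/2$, so
its norm is at most
$Ce^{-(\gamma-\alpha)r/2}\|y_r\|_{(l,\gamma)}\le Ce^{-(\gamma-\alpha)r/2}$.
The same argument applies with $\tau$ in place of $r$, and then the second term is
absent.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
Apply Theorem \ref{main} with $l=\max(k,n+2)$ and $\max(\fc,\alpha)<\gamma<1$. Then
\[
\frac{\gamma-\alpha}2>\frac{\gamma-\alpha}4>\frac{\fc-5\alpha}4,
\]
which gives the first estimate. On $\Sigma(R_0)$ both $\Glu_r(x)$ and $\Glu_r^*(x)$
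equal $y_r$, so the second follows from the inclusion $W^{n+2,2}\subset C^n$.
\end{proof}

\end{document}
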